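# Complete selection rules for cavity emission in the generalized Dicke model with any number of ultrastrongly coupled atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which emission lines exist in the gauge-invariant generalized Dicke model, for any number of identical or dissimilar two-level atoms. For almost all atomic frequencies, we prove that parity and collective spin give the only selection rules: every transition they allow has a nonzero cavity matrix element. This holds at any coupling strength, with finitely many exceptions in each bounded range of energy and coupling, and we show that exceptions can occur. For two atoms, one of them resonant with the cavity, it holds whenever the second frequency is not an integer multiple of the first. We also obtain the leading weak-coupling strength of every line. For example, a line that changes the photon number by $k$ and flips $L\ge1$ detuned atoms has a matrix element of order exactly $\eta^{k+2L-1}$ in the normalized coupling $\eta$. With incoherent driving and weak damping, every allowed line appears in the cavity spectrum of dissimilar atoms.

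## I. Introduction

In the ultrastrong coupling (USC) regime of cavity quantum electrodynamics, the atom–cavity coupling is a sizable fraction of the bare frequencies [1,2]. Counter-rotating terms then destroy the conservation of excitation number, and with it the rule that emission connects only neighboring rungs of the dressed-state ladder. A basic question for spectroscopy is which rules remain.

### A. Gauge-invariant spectra

Gauge-invariant Hamiltonians are known for the Rabi and Dicke models [3,4]. Combined with a generalized master equation (GME) [5], they give gauge-independent emission spectra [6].

Akbari, Salmon, Nori and Hughes [7] extended this approach to two dissimilar atoms, which they called a generalized Dicke model (GDM). Their simulations, typically with twelve dressed states, showed lines that are visible when the second atom is detuned and absent when it is resonant. Zappalà *et al.* [8] later computed levels and spectra for larger numbers of identical atoms. These calculations identify the strongest lines at selected parameters. They cannot decide whether an unseen line is weak or forbidden.

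### B. Selection rules in the USC regime

Parity forbids cavity transitions between states of equal parity [9], and identical atoms have additional dark states [10]. The converse, that the remaining matrix elements are nonzero, has been stated for one atom and illustrated numerically [10,11]. We know of no proof that covers all pairs of states, even for one atom.

The closest rigorous result is by Boscain, Mason, Panati and Sigalotti [12]. For the one-atom Rabi model, they showed that at almost every coupling the eigenstates are connected by *chains* of nonresonant, nonzero matrix elements. Particular multiphoton and multiatom amplitudes have been calculated perturbatively [13,14], and diagrammatic methods organize such calculations [15]. The obstacle to a general result is that different perturbative paths interfere and can cancel exactly.

### C. Complete selection rules

In this paper we (*i*) find the first nonvanishing weak-coupling term of every allowed matrix element, for any number of atoms, and (*ii*) deduce a necessary and sufficient selection rule at arbitrary coupling, without truncating the photon space.

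For (*i*), we use the operator equations of motion, in which the lower-order cancellations are automatic. The resulting recursion is analogous to those for threshold amplitudes in scalar field theory and the anharmonic oscillator [16]. For (*ii*), we use analyticity in the coupling, as in Ref. [12].

Section II presents the model, the selection rule and the equations of motion. Section III derives the line strengths. Section IV completes the proof and applies it to emission spectra. We conclude in Sec. V.

## II. Theory

### A. System Hamiltonian and symmetries

We set $\hbar=\omega_c=1$. The $N$ atoms form $M$ species of identical atoms. Species $s$ has $N_s$ atoms, collective spin $\mathbf J_s$, frequency $\omega_s>0$ and normalized coupling $\eta r_s$. The ratios $r_s>0$ are fixed, and $\eta$ is the overall coupling strength. The dipole-gauge Hamiltonian is [4,7,8]

$$
H=b^\dagger b+\sum_s\omega_sJ_s^z,\qquad b=a+2i\eta\sum_s r_sX_s,\qquad X_s\equiv J_s^x. \tag{1}
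$$

For two single atoms, this is the GDM of Ref. [7] up to a constant. Writing $c^\dagger=ia^\dagger$, the gauge-corrected field quadratures are

$$
\Pi=i(b^\dagger-b)=c+c^\dagger+4\eta\sum_s r_sX_s,\qquad Q=b+b^\dagger=a+a^\dagger. \tag{2}
$$

We use Fock states $|n\rangle\propto(c^\dagger)^n|0\rangle$, in which $H$ and $\Pi$ are real. The unitary $G=\exp(-2i\eta Q\sum_sr_sX_s)$ gives the Coulomb-gauge operators $G^\dagger HG$ and $G^\dagger\Pi G=i(a^\dagger-a)$. All matrix elements between dressed states are therefore gauge independent.

Two symmetries hold for all parameters. First, the parity

$$
P=(-1)^{a^\dagger a+\sum_s(J_s^z+N_s/2)}
$$

commutes with $H$ and anticommutes with $\Pi$. Second, $H$ and $\Pi$ contain only collective spins. The Hilbert space thus splits into *sectors*, each containing one spin-$J_s$ multiplet of every species, and $\Pi$ does not connect different sectors. If every $N_s=1$, there is only one sector.

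We work in one sector and omit species with $J_s=0$. If all $J_s$ vanish, the sector is a free oscillator, a trivial case that we exclude.

### B. Observables and the selection rule

The photodetection rate of a transition between eigenstates $\psi_\alpha$ and $\psi_\beta$ is proportional to $|\Pi_{\beta\alpha}|^2$, where $\Pi_{\beta\alpha}=\langle\psi_\beta|\Pi|\psi_\alpha\rangle$ [6,7]. We consider three cases, each with arbitrary $r_s>0$:

- **(a)** The frequencies $\omega_1,\dots,\omega_M$ are algebraically independent over the field $\mathbb Q(r_1,\dots,r_M)$.
- **(b)** Species 1 is a single resonant atom, $\omega_1=1$, and the other frequencies are algebraically independent over that field.
- **(c)** There are two atoms, $\omega_1=1$, and $\omega_2$ is any non-integer.

The independence conditions exclude only a set of frequencies of measure zero. Our main result is the following.

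**Selection rule.** *Assume (a), (b) or (c), and fix a sector, an energy $E_{\max}$ and a coupling $\eta_{\max}$. For all but finitely many $\eta\in(0,\eta_{\max}]$, the levels of the sector below $E_{\max}$ are nondegenerate and satisfy*

$$
\Pi_{\beta\alpha}\neq0\quad\Longleftrightarrow\quad \psi_\alpha\text{ and }\psi_\beta\text{ have opposite parity}. \tag{3}
$$

*In particular, outside a countable set of couplings, Eq. (3) holds for all levels at once.*

### C. Equations of motion

Let $\mathcal LO=[H,O]$. We have $b^\dagger b=(Q^2+\Pi^2)/4-1/2$ and $[Q,\Pi]=2i$, so

$$
\begin{aligned}
\mathcal LQ&=-i\Pi, &\mathcal L\Pi&=iQ+4\eta\textstyle\sum_sr_s\mathcal LX_s,\\
\mathcal LX_s&=i\omega_sJ_s^y, &\mathcal LJ_s^y&=-i\omega_sX_s+i\eta r_s\{\Pi,J_s^z\},\\
\mathcal LJ_s^z&=-i\eta r_s\{\Pi,J_s^y\}.
\end{aligned}\tag{4}
$$

Eliminating $Q$ and $J_s^y$, and defining $Z_s=-\omega_sJ_s^z$, gives the exact equations

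$$
\begin{aligned}
(\mathcal L^2-1)\Pi&=4\eta\textstyle\sum_sr_s\mathcal L^2X_s,\\
(\mathcal L^2-\omega_s^2)X_s&=\eta r_s\{\Pi,Z_s\},\\
\mathcal LZ_s&=\eta r_s\{\Pi,\mathcal LX_s\}.
\end{aligned}\tag{5}
$$

### D. Dressed frame and power counting

We call every species *detuned* except atom 1 in cases (b) and (c). Set $\nu=n$ in case (a), and $\nu=n+J_1^z+1/2$ otherwise. Let $m$ list the values of $J_s^z$ for the detuned species. The bare states with given $(\nu,m)$ form a *block*, of dimension one in case (a) and at most two otherwise.

For a shift $d=(k,l)$, let $O_d$ be the part of an operator $O$ that maps each block $(\nu,m)$ to $(\nu+k,m+l)$. Only $|l_s|\le2J_s$ can occur. We denote the unit shifts by $e_0$ and $e_s$, and define

$$
\Omega_d=k+\sum_sl_s\omega_s,\qquad L=\sum_s|l_s|,\qquad w(d)=|k|+2L. \tag{6}
$$

By parity, $\Pi$ and $X_s$ have only components with $k+L$ odd, and $Z_s$ only components with $k+L$ even. In all three cases,

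$$
\begin{aligned}
&\Omega_d\ne0 &&\text{for } d\neq0,\\
&\Omega_d^2\neq1 &&\text{for } k+L\text{ odd},\ d\ne\pm e_0,\\
&\Omega_d^2\ne\omega_s^2 &&\text{for } k+L\text{ odd},\ d\ne\pm e_s,\ s\text{ detuned}.
\end{aligned}\tag{7}
$$

In case (c), these follow from $L\le1$ and $\omega_2\notin\mathbb Z$. In particular, $k+l\omega_2=-l\omega_2$ with $l=\pm1$ is impossible because $k$ is even.

Since $\Omega_d\neq0$ for $d\ne0$, the Schrieffer–Wolff construction [17] gives a formal unitary series $U=\exp(\sum_{q\ge1}\eta^qS_q)$ such that

$$
U^\dagger HU=H_0+\eta h_1+\eta^2h_2+\cdots
$$

is block diagonal. Each $S_q$ has finitely many shift components, and none with $d=0$. All products below therefore involve finite sums at each order. In case (a), $h_1=0$. Otherwise, $h_1=r_1(c^\dagger J_1^-+cJ_1^+)$. Second-order perturbation theory gives

$$
h_2=\sum_{s\ \rm detuned}\chi_s\Big\{(2n+1)J_s^z+\omega_s\big[J_s(J_s+1)-(J_s^z)^2\big]\Big\}+h_2',
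\qquad \chi_s=\frac{2r_s^2\omega_s}{\omega_s^2-1}. \tag{8}
$$

Here $h_2'$ is absent in case (a), and otherwise acts only on the cavity and atom 1.

Until the end of Sec. III, all operators are transformed by $U$, except that $c$, $J_s^\pm$ and $J_s^z$ denote bare operators. Equations (5) keep their form. Now $\mathcal L$ preserves shifts and acts on shift $d$ as $\Omega_d+O(\eta)$. We claim that

$$
\begin{aligned}
\Pi_d&=O(\eta^{w(d)-1}),\\
X_{s,d},\ Z_{s,d}&=O(\eta^{w(d)-2})\quad\text{for detuned }s,\\
X_{1,d},\ Z_{1,d}&=O(\eta^{w(d)-1})\quad\text{for the resonant atom}.
\end{aligned}\tag{9}
$$

The proof is by induction on the power of $\eta$. The bare operators satisfy Eq. (9). The bounds are also trivial for $\Pi_{\pm e_0}$, $Z_{s,0}$, the detuned $X_{s,\pm e_s}$ and the resonant $X_{1,\pm e_0}$, because their exponents are not positive.

For every other component, Eq. (7) lets us invert the left side of Eq. (5). The right side has an explicit factor $\eta$, so it involves only lower orders. For a detuned species, a product with $d'+d''=d$ has order at least

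$$
1+[w(d')-1]+[w(d'')-2]\ge w(d)-2 .
$$

The resonant atom gains one more power in the same way. The first line of Eq. (5) then gives the bound on $\Pi_d$, which proves Eq. (9).

We call a decomposition $d=d'+d''$ *aligned* if no component of $d'$ has the opposite sign to the same component of $d''$. For aligned decompositions, $w(d')+w(d'')=w(d)$. For all others, the left side is larger by at least two.

## III. Results and discussions of the line strengths

We now find the first nonzero Taylor coefficient of every parity-allowed matrix element. Since $\Pi$ is Hermitian, we may take $k\ge0$. Table I lists the results.

| Case | Transition ($k+L$ odd) | Exact order of $\Pi_{\beta\alpha}$ |
|---|---|---|
| all | $L=0$, $k=1$ | $\eta^0$ |
| (a) | $L\ge1$ | $\eta^{k+2L-1}$ |
| (a) | $L=0$, $k\ge3$, $m\ne0$ | $\eta^{k+1}$ |
| (a) | $L=0$, $k\ge3$, $m=0$ | $\eta^{k+3}$ |
| (b), (c) | $L\ge1$, except as in the next row | $\eta^{k+2L-1}$ |
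| (b), (c) | $L\ge1$, $k=0$, polariton branch changes | $\eta^{2L}$ |
| (b), (c) | $L=0$, $k\ge3$ | $\eta^{k}$ |

*Table I. Weak-coupling orders of all allowed transitions. The first row follows from $\Pi_{e_0}=c^\dagger+O(\eta)$.*

### A. Lines that flip detuned atoms

Define

$$
T_d=(c^\dagger)^k\prod_s(J_s^+)^{l_s},
$$

where a negative power of $J_s^+$ means a positive power of $J_s^-$. Only aligned decompositions reach the orders in Eq. (9), and for these $T_{d'}T_{d''}=T_{d''}T_{d'}=T_d$. A resonant atom contributes to $\Pi_d$ only at order $\eta^{w(d)}$ or higher.

Induction on $w(d)$ therefore shows that the leading terms of $\Pi_d$, $X_{s,d}$ and $Z_{s,d}$, for detuned $s$, are

$$
\eta^{w-1}p_dT_d,\qquad \eta^{w-2}x_{s,d}T_d,\qquad \eta^{w-2}z_{s,d}T_d .
$$

The coefficients are numbers that obey

$$
\begin{aligned}
p_d&=\frac{4\Omega_d^2}{\Omega_d^2-1}\sum_sr_sx_{s,d},\\
x_{s,d}&=\frac{2r_s}{\Omega_d^2-\omega_s^2}\sum_{\rm aligned}p_{d'}z_{s,d''},\\
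z_{s,d}&=\frac{2r_s}{\Omega_d}\sum_{\rm aligned}p_{d'}\,\Omega_{d''}x_{s,d''}.
\end{aligned}\tag{10}
$$

The starting values are $p_{e_0}=1$ and $x_{s,\pm e_s}=1/2$. The coefficients at $d=0$ vanish, since they would multiply negative powers of $\eta$. The same induction gives $x_{s,d}=z_{s,d}=0$ whenever $l_s=0$.

Each $p_d$ is thus a rational function of the frequencies, with coefficients in $\mathbb Q(r_1,\dots,r_M)$. It does not depend on the initial state or on the spin lengths.

**No cancellation.** We claim that $p_d$ is not the zero function when $L\ge1$ and $k+L$ is odd. To see this, evaluate it at a point where every $|\omega_s|>1$ and $\omega_s$ has the sign of $l_s$ whenever $l_s\neq0$. Negative values are permitted, because this is a statement about a rational function.

At this point, every shift $d'=(k',l')$ in the recursion has

$$
\Omega_{d'}=k'+\sum_s|l'_s||\omega_s| .
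$$

All denominators that occur in Eq. (10) are then positive, so all coefficients are nonnegative.

Suppose that $l_s\neq0$ and $d\neq\pm e_s$. We can remove an aligned unit shift $d'$ from $d$ so that $d''$ still has a nonzero $s$ component, and $p_{d'}>0$ for every unit shift. By induction, $x_{s,d}>0$ for odd $k+L$, and $z_{s,d}>0$ for even $k+L$. Hence $p_d>0$ at this point, which proves the claim.

It follows that $p_d\neq0$ at the algebraically independent frequencies of cases (a) and (b). In case (a), $T_d$ has a nonzero matrix element between any two bare states that differ by $d$. This proves the second row of Table I.

**One flipped atom.** For $d=je_0+\sigma e_s$ with $\sigma=\pm1$, Eq. (10) is a single chain. We drop the species label and write $\Omega_j^\sigma=j+\sigma\omega$. Then

$$
x_0^\sigma=\frac12,\qquad
z_j^\sigma=\frac{2r\,\Omega_{j-1}^\sigma}{\Omega_j^\sigma}x_{j-1}^\sigma\quad(j\text{ odd}),\qquad
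x_j^\sigma=\frac{2r\,z_{j-1}^\sigma}{j(j+2\sigma\omega)}\quad(j\ge2\text{ even}). \tag{11}
$$

For even $j$, this gives

$$
p_j^\sigma=(2r)^{j+1}\frac{(\Omega_j^\sigma)^2}{(\Omega_j^\sigma)^2-1}
\prod_{i=2,4,\dots,j}\frac{\Omega_{i-2}^\sigma}{i\,(i+2\sigma\omega)\,\Omega_{i-1}^\sigma}. \tag{12}
$$

This is finite and nonzero for every non-integer $\omega$, so $p_d\ne0$ in case (c) as well. As a check, $p_2^-\simeq-3r^3/[4(\omega-3)]$ near $\omega=3$. This pole corresponds to a coupling of magnitude $\sqrt6(\eta r)^3/4$ between $|0,e\rangle$ and $|3,g\rangle$, the known three-photon result [13].

### B. Lines that change only the photon number

For $l=0$ we label components by $k$ alone. For detuned species, Eq. (9) improves to

$$
X_{s,k},\ Z_{s,k}=O(\eta^{|k|}). \tag{13}
$$

To prove this, repeat the induction on the power of $\eta$. A product in Eq. (5) with $l'=l''=0$ has order at least $1+(|k'|-1)+|k''|\ge|k|$. A product with $l'=-l''\ne0$ has order at least $|k|+2$, by Eq. (9).

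We now assume case (a). Equation (13) gives $\Pi_k=O(\eta^{|k|+1})$ for $|k|\ge3$. The only field factor in the leading atomic equations is therefore $\Pi_1\simeq c^\dagger$. Starting from $Z_{s,0}\simeq-\omega_sJ_s^z$, each odd step $j$ multiplies the coefficient by $2r_s/(j^2-\omega_s^2)$, and each even step multiplies it by $2r_s(j-1)/j$. For odd $k\ge3$,

$$
\Pi_k=-\eta^{k+1}\frac{2k^2}{k^2-1}\frac{(k-2)!!}{(k-1)!!}\,(c^\dagger)^k
\sum_s\frac{(2r_s)^{k+1}\omega_sJ_s^z}{\prod_{j=1,3,\dots,k}(j^2-\omega_s^2)}+O(\eta^{k+2}). \tag{14}
$$

The summands depend on different variables $\omega_s$ and are nonconstant when $m_s\ne0$. The sum is thus nonzero unless every $m_s=0$, which proves the third row of Table I.

**States with $m=0$.** These states exist only if all $J_s$ are integers. Restrict the $l=0$ components to $m=0$. The Hellmann–Feynman relation and Eq. (8) give

$$
Z_{s,0}=\eta^2J_s(J_s+1)\,v_0+O(\eta^3),\qquad v_0=\frac{4r_s^2\omega_s^2}{(\omega_s^2-1)^2}.
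$$

The induction used for Eq. (13) now yields $X_{s,k},Z_{s,k}=O(\eta^{|k|+2})$ on this subspace.

At this order, products with $l'=-l''=\pm e_s$ also contribute. Products that flip another species do not, because $x_{s,d''}=z_{s,d''}=0$ when $l''_s=0$. On $m_s=0$ we have $\{J_s^+,J_s^-\}=2J_s(J_s+1)$. The leading terms of $X_{s,k}$ and $Z_{s,k}$ are therefore $\eta^{k+2}J_s(J_s+1)(c^\dagger)^k$ times numbers $u_k$ and $v_k$, respectively. Dropping the species label,

$$
\begin{aligned}
(k^2-\omega^2)u_k&=2r\Big[v_{k-1}+\sum_{\sigma,j}p_j^\sigma z_{k-j}^{-\sigma}\Big] &&(k\text{ odd}),\\
k\,v_k&=2r\Big[(k-1)u_{k-1}+\sum_{\sigma,j}p_j^\sigma\,\Omega_{k-j}^{-\sigma}x_{k-j}^{-\sigma}\Big] &&(k\ge2\text{ even}),
\end{aligned}\tag{15}
$$

where $j$ runs over even integers from $0$ to $k$.

Fix an odd $k\ge3$, and let $\delta=k-\omega\to0$. By Eq. (11), $x_{k-1}^-$ tends to a finite nonzero value $x_*$. Among the coefficients of Eqs. (11) and (12) that enter $u_k$, only two are singular:

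$$
p_{k-1}^-\simeq z_k^-\simeq-\frac{2rx_*}{\delta}.
$$

All $u_j$ with $j<k$, and all $v_j$ with $j<k-1$, are regular. The second line of Eq. (15) gives $v_{k-1}\simeq rk\,p_{k-1}^-/(k-1)$. At $\omega=k$ we also have $z_1^+=rk/(k+1)$ and $p_0^+=2rk^2/(k^2-1)$. The first bracket in Eq. (15) is then

$$
v_{k-1}+p_{k-1}^-z_1^++p_0^+z_k^-+O(1)
\simeq-\frac{2r^2x_*}{\delta}\left[\frac k{k-1}+\frac k{k+1}+\frac{2k^2}{k^2-1}\right].
$$

Consequently,

$$
u_k\simeq-\frac{8kr^3x_*}{(k^2-1)\,\delta^2}, \tag{16}
$$

so $u_k$ is a nonconstant rational function of $\omega$. On $m=0$, the field component is

$$
\Pi_k=\eta^{k+3}\frac{4k^2}{k^2-1}(c^\dagger)^k\sum_sr_sJ_s(J_s+1)\,u_k(\omega_s,r_s)+O(\eta^{k+4}). \tag{17}
$$

Different species again depend on different variables, so the coefficient is nonzero. This completes case (a).

### C. One atom on resonance

In cases (b) and (c), $h_1$ has the simple eigenvalues $\tau r_1\sqrt\nu$, with $\tau=\pm1$, in each block with $\nu\ge1$. Its eigenvectors are the polaritons

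$$
|\nu,\tau\rangle=\frac{|\nu,g\rangle+\tau|\nu-1,e\rangle}{\sqrt2}.
$$

For $\nu=0$, the only state is $|0,g\rangle$.

For $k\ge1$ and $\nu\ge1$,

$$
\langle\nu+k,\tau'|(c^\dagger)^k|\nu,\tau\rangle
=\frac12\left[\sqrt{\frac{(\nu+k)!}{\nu!}}+\tau\tau'\sqrt{\frac{(\nu+k-1)!}{(\nu-1)!}}\right]\neq0. \tag{18}
$$

For $\nu=0$, this matrix element is $\sqrt{k!/2}$. Together with Sec. III A, this settles the lines with $L\ge1$ and $k\ge1$, and those with $L=0$ and $k=1$. Lines with $k=0$ and an unchanged polariton state also follow directly from Sec. III A. Two families remain.

**Lines with $L=0$ and odd $k\ge3$.** Equations (9) and (13) give $\Pi_k=O(\eta^k)$, and only atom 1 contributes at this order. Its leading equations again contain only the field factor $c^\dagger$. They start from $X_{1,e_0}\simeq J_1^+/2$, so they are Eq. (11) with $\omega=1$ and $\sigma=+$. Thus

$$
\Pi_k=\eta^kp_{k-1}^+\,(c^\dagger)^{k-1}J_1^++O(\eta^{k+1}), \tag{19}
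$$

where $p_{k-1}^+>0$ by Eq. (12). The operator $(c^\dagger)^{k-1}J_1^+$ maps $|\nu,g\rangle$ to a nonzero multiple of $|\nu+k-1,e\rangle$ and annihilates $|\nu-1,e\rangle$. It therefore connects every pair of polariton states in the two blocks.

**Lines with $k=0$ and $\tau'=-\tau$.** Here $T_d$ acts only on detuned atoms, so the leading matrix element vanishes. We first show that, for $k=0$,

$$
\Pi_d=\eta^{2L-1}p_dT_d+O(\eta^{2L+1}). \tag{20}
$$

This follows by induction on $L$ in Eq. (5), because no correction of relative order $\eta$ can enter:

1. The starting components are $X_{s,\pm e_s}=J_s^\pm/2+O(\eta^2)$. Every component of $S_1$ changes $\nu$, so $[X_s,S_1]$ has no part with $k=0$.
2. Decompositions that are not aligned cost at least two orders. Aligned ones have $k'=k''=0$.
3. Since $[h_1,T_d]=0$, we have $\mathcal LT_d=\Omega_dT_d+O(\eta^2)$.
4. The coefficient of $\eta^{2L-1}$ in $X_{1,d}$ vanishes. Its aligned recursion ends at the coefficient of $\eta^{-1}$ in $Z_{1,0}$, which is zero. Atom 1 therefore contributes to $\Pi_d$ only at order $\eta^{2L+1}$ or higher.

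The first nonzero term instead comes from the eigenvectors within each block. These are $|\nu,\tau\rangle+\eta\kappa_\tau(m)|\nu,-\tau\rangle+O(\eta^2)$. Using Eq. (8) and $\langle\nu,-\tau|n|\nu,\tau\rangle=1/2$,

$$
\kappa_\tau(m)=\frac{C_\nu+\sum_s\chi_sm_s}{2\tau r_1\sqrt\nu},
$$

where $C_\nu$ is real and independent of $m$ and $\tau$. The overlap of the initial and final polariton factors is $\eta[\kappa_\tau(m)+\kappa_{-\tau}(m+l)]+O(\eta^2)$. Hence

$$
\Pi_{\beta\alpha}=-\eta^{2L}\,\frac{\tau\,p_d\sum_s\chi_sl_s}{2r_1\sqrt\nu}\,\langle m+l|T_d|m\rangle+O(\eta^{2L+1}). \tag{21}
$$

In case (b), $\sum_s\chi_sl_s$ is a nonzero rational function of the independent frequencies. In case (c), it equals $\pm\chi_2\neq0$. This completes Table I.

## IV. Results and discussions of the selection rule

### A. From weak to arbitrary coupling

We now return to the untransformed operators. The part of $H$ that is linear in $\eta$ is infinitesimally bounded relative to $a^\dagger a$, and the quadratic part is bounded. Thus $H(\eta)$ is a self-adjoint analytic family of type (A) with compact resolvent.

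For such a family, there is a complete orthonormal set of eigenvectors $\psi_\alpha(\eta)$ that, together with their eigenvalues $E_\alpha(\eta)$, are analytic on the whole real axis (Ref. [18], Theorem VII.3.9). We apply this theorem to each parity separately. The matrix elements $\Pi_{\beta\alpha}(\eta)$ are also analytic, because

$$
\Pi\psi_\alpha=(E_\alpha+i)\,\Pi(H+i)^{-1}\psi_\alpha
$$

and $\Pi(H+i)^{-1}$ is bounded and analytic.

Solving the eigenvalue equation order by order shows that each Taylor coefficient of $\psi_\alpha$ at $\eta=0$ is a finite combination of bare states. Hence $U^\dagger\psi_\alpha$ is a formal eigenvector of the block-diagonal Hamiltonian. The formal eigenvalues are distinct at order zero or one, so these eigenvectors are unique up to a phase. The series of Sec. III are therefore the Taylor series of the exact matrix elements, up to phases.

It follows that no opposite-parity element $\Pi_{\beta\alpha}(\eta)$ vanishes identically. Neither does any difference $E_\beta(\eta)-E_\alpha(\eta)$ with $\beta\neq\alpha$. Each of these analytic functions has finitely many zeros in $[0,\eta_{\max}]$.

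It remains to show that only finitely many levels enter the energy window. Set $R=\sum_sr_sJ_s$ and $C=1/2+\sum_s\omega_sJ_s$. We have $\partial_\eta H=2\Pi\sum_sr_sX_s$ and $\Pi^2/4\le H+C$, so

$$
\left|\frac{d}{d\eta}\sqrt{E_\alpha+C}\right|\le2R. \tag{22}
$$

A level that lies below $E_{\max}$ for some $\eta\le\eta_{\max}$ must therefore start below a fixed bare energy. There are finitely many such levels, which completes the proof of the selection rule.

Equation (4) also gives $Q_{\beta\alpha}=-i\Pi_{\beta\alpha}/(E_\beta-E_\alpha)$. The same rule thus holds for every quadrature $\Pi\cos\theta+Q\sin\theta$. The choice of cavity–bath coupling operator, which affects line shapes [19], does not change which lines exist.

### B. Cavity-emitted spectra via incoherent driving

Take $N$ dissimilar atoms at a nonexceptional coupling. As in Ref. [7], retain a finite number of the lowest dressed states. This number is arbitrary, provided both parities are included. Define

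$$
\Pi^+=\sum_{E_\alpha>E_\beta}\Pi_{\beta\alpha}|\psi_\beta\rangle\langle\psi_\alpha|,\qquad \Pi^-=(\Pi^+)^\dagger .
$$

The GME has the form $\dot\rho=-i[H,\rho]+\varepsilon\mathcal D\rho$, where $\varepsilon$ scales all dissipative rates. Here $\mathcal D$ contains cavity loss with any positive bath function, a pump with jump operator $\Pi^-$, and optional atomic loss. No secular approximation is made.

For small $\varepsilon>0$, we show that the steady state is unique, and that at each delay $t$,

$$
\lim_{\varepsilon\to0}\langle\Pi^-(0)\Pi^+(t)\rangle
=\sum_{E_\alpha>E_\beta}\rho_\alpha|\Pi_{\beta\alpha}|^2e^{-i(E_\alpha-E_\beta)t},\qquad \rho_\alpha>0. \tag{23}
$$

Since the levels are nondegenerate, $[H,\cdot]$ is invertible on coherences. Eliminating them gives $[W+O(\varepsilon)]\rho_{\rm diag}=0$, where $W$ is the rate matrix for the populations.

By Eq. (3), loss and pumping give positive rates in both directions between every even state and every odd state. Thus $W$ is irreducible, and its null space is spanned by one strictly positive probability vector $(\rho_\alpha)$.

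For small $\varepsilon$, the perturbed null space has dimension at most one, and trace conservation makes it exactly one. The steady state therefore tends to ${\rm diag}(\rho_\alpha)$. At fixed $t$, the propagator tends to the unitary one, which proves Eq. (23).

The limiting spectrum has positive weight at every opposite-parity transition frequency of the retained states, and at no other frequency.

### C. Two atoms and the limits of the rule

Case (c) includes the detuned configurations $\omega_2=0.5\,\omega_c$ and $1.5\,\omega_c$ of Ref. [7], with any positive ratio of couplings. At these frequencies, no opposite-parity line is absent over an interval of coupling strengths. Parity here means the conserved operator $P$. The state labels in Ref. [7] use a different operator, built from $b^\dagger b$.

When $\omega_2=\omega_1$ and $r_2=r_1$, the two atoms form one species. The singlet with $n$ photons is then an exact eigenstate of energy $n$, and all of its cavity transitions to triplet states vanish. This accounts for the existence of lines that are present at every non-integer $\omega_2$ and disappear on resonance.

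The exceptional couplings cannot be removed from the statement. Take one atom with $r=1$ and let $\omega\to0$. Each parity has a simple spectrum in this limit. The Coulomb-gauge eigenstates therefore tend to the bare states, uniformly on bounded intervals of $\eta$.

For the states that tend to $|1,g\rangle$ and $|3,e\rangle$, Eqs. (4) and (5), together with $G^\dagger J^yG=J^y\cos2\eta Q-J^z\sin2\eta Q$, give

$$
\lim_{\omega\to0}\frac{\Pi_{\beta\alpha}}{\omega}\propto\eta\,\langle3|\cos2\eta Q|1\rangle\propto\eta^3e^{-2\eta^2}(3-4\eta^2). \tag{24}
$$

For every sufficiently small $\omega>0$, this real matrix element changes sign near $\eta=\sqrt3/2$. The allowed line thus vanishes at an isolated coupling.

The orders in Table I likewise require a condition on the frequencies. For two detuned atoms and $d=e_0+e_1+e_2$, Eq. (10) gives

$$
p_d=\frac{16r_1r_2\omega_1\omega_2\,\Omega_d^2}{(\Omega_d^2-1)(\omega_1+\omega_2)(1+\omega_1)(1+\omega_2)}
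\left[\frac{r_1^2\omega_2}{\omega_2^2-1}+\frac{r_2^2\omega_1}{\omega_1^2-1}\right]. \tag{25}
$$

For equal couplings, the two contributions cancel on the curve $\omega_1\omega_2=\omega_c^2$. This line is then suppressed below its generic order $\eta^4$.

## V. Conclusions

We have shown that parity and collective spin are the complete cavity selection rules of the gauge-invariant GDM, for any number of atoms and almost all frequencies. In each bounded range of energy, the rule holds from weak to deep strong coupling except at isolated coupling strengths. This extends the numerical identification of individual two-atom lines in Ref. [7] to a classification of all lines. For one atom, it strengthens the connection of eigenstates by chains of transitions [12] to a direct transition between every pair of opposite parity.

We also obtained the leading strength of every line. At weak coupling, each additional detuned atom that flips costs a factor $\eta^4$ in the photodetection rate, and each additional photon costs $\eta^2$, with the special cases listed in Table I.

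The sufficiency part of the rule is not established here for different species of equal frequency, or for several atoms exactly resonant with the cavity. The rule also gives no lower bound on the brightness of a line at a prescribed large coupling.
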